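# Cut points: a short proof of the approximation scheme for action-graph games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalakis, Schoenebeck, Valiant and Valiant gave a fully polynomial approximation scheme for Nash equilibria of action-graph games with bounded degree, treewidth and number of player types. We give a short, complete proof. We describe a mixed strategy by the points at which it cuts the unit interval, rather than by its probabilities. The probabilities then sum to one automatically, and rounding amounts to taking floors. What remains is an ordinary constraint system of bounded treewidth.

## 1. The theorem

An *action-graph game* $A$, introduced by Bhat and Leyton-Brown [2], has $n$ players and a directed graph $G$ on a set $S$ of actions. Loops are allowed. Write $\nu(s)$ for the set of in-neighbours of $s$, and put $\nu[s]=\nu(s)\cup\{s\}$.

A player of *type* $j$ chooses an action from a nonempty set $S_j\subseteq S$. If she chooses $s$, she receives $u_s\big((D_r)_{r\in\nu(s)}\big)$, where $D_r$ is the number of players choosing $r$. The input lists the players and the rational payoff tables, so $n,|S|\le |A|$. Payoffs lie in $[0,1]$, the usual normalisation for additive approximation, which the algorithm of [1] also assumes.

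A mixed profile is *type-symmetric* if players of the same type use the same distribution. Given such a profile and $s\in S_j$, let $U_{js}$ be the expected payoff of a type-$j$ player who chooses $s$ while the other $n-1$ players follow the profile. The profile is an *$\varepsilon$-well-supported equilibrium* if
$$U_{js}\ge U_{js'}-\varepsilon$$
whenever type $j$ plays $s$ with positive probability and $s'\in S_j$. Such a profile is in particular an $\varepsilon$-Nash equilibrium.

**Theorem 1.** *Fix $d,k,t$. Let $A$ have at most $k$ types, and let $G$ have in-degree at most $d$ and undirected treewidth at most $t$. Then a type-symmetric $\varepsilon$-well-supported equilibrium of $A$ can be computed in time polynomial in $|A|$ and $1/\varepsilon$.*

This is the main theorem (Theorem 1) of [1], with the degree bound required only of in-degrees.

## 2. Previous work and what is new

**Previous proofs.** The proof in [1] takes the action probabilities as unknowns. The requirement that they sum to one ties all the actions together. It is handled by a purpose-built dynamic program, which has five-argument tables tracking the mass in each subtree, a second family of tables recording how that mass splits, and a recurrence with four cases. In the arXiv version, to which our comparisons refer, this is carried out for one type on a tree of degree three. The proof of the lemma on the tables' correctness is omitted, and the extensions to $k$ types and treewidth $t$ are sketched.

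Chan and Jiang [3] later gave an approximation scheme in the broader setting of multilinear resource graph games. They decompose a graph that incorporates the linear constraints on strategies. Ortiz and Irfan [7] reduce equilibria of generalised graphical games to constraint satisfaction. They keep normalisation as one constraint on all of a player's actions, and their scheme is polynomial when each player has boundedly many actions. I know of no earlier simplification of the proof in [1].

**What is new.** The contribution is the proof. It keeps the plan of rounding an exact equilibrium and searching a grid, but takes *cumulative* probabilities, in depth-first order, as the unknowns. This one change has four effects.

1. The normalisation constraint disappears, and with it the mass tables and their recurrence. The search becomes generic leaf elimination, which does not refer to games.
2. Each unknown is rounded down independently. This preserves total mass and creates no new support.
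3. The encoding itself couples the exact and rounded profiles. A union bound replaces the estimates on binomial distributions.
4. All $k$ and $t$ are treated at once. The same argument extends the corollary of [1] on unboundedly many types from trees to bounded treewidth (Section 4).

**Borrowed ideas.** Grid search for equilibria on trees is due to Kearns, Littman and Singh [4], and the constraint-satisfaction view appears in [5, 6]. Partial sums are a standard encoding of counting constraints [8, 9]. It is known that a suitable successor relation can be added to a graph while keeping its treewidth bounded (see [10]), and Lemma 3 is a version of this. Leaf elimination is classical [11], as is computing expected payoffs one player at a time [12]. Whatever we need of these is proved below.

**Results used without proof.** There are two.

- **Nash [13, Theorem 2].** Every finite game has an equilibrium invariant under all its symmetries. Exchanging two players of one type is a symmetry, so $A$ has an exact type-symmetric equilibrium.
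- **Bodlaender [14].** For fixed $t$, a tree decomposition of width at most $t$ can be found in linear time if one exists. This is a tree $T$ with a bag $B_x\subseteq S$ of size at most $t+1$ at each node $x$. Each set $T_s=\{x:s\in B_x\}$ is nonempty and connected, and $T_r$ meets $T_s$ whenever $r\in\nu[s]$.

## 3. Proof of Theorem 1

We may assume that $d\ge1$ and that $1/\varepsilon$ is an integer. Put
$$N=4dn/\varepsilon,\qquad \Gamma=\{0,\tfrac1N,\tfrac2N,\dots,1\}.$$

### The order

Compute a tree decomposition $T$ of width at most $t$. Give it maximum degree three by replacing each node of higher degree with a path of copies. Walk around $T$ depth-first, starting at a leaf. This walk visits each node at most three times.

Let $\tau(s)$ be the first time the walk is in $T_s$, and let $h(s)$ be its position at that time. Order each $S_j$ by $\tau$, breaking ties arbitrarily.

### The unknowns

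For each type $j$, cut $(0,1]$ into consecutive, possibly empty, half-open intervals $I_{js}$, one for each $s\in S_j$, in this order. Each player of type $j$ draws an independent uniform point of $(0,1]$ and plays the action whose interval contains it. Every type-symmetric profile arises in this way.

The unknowns are the *cuts*, one between each two consecutive actions of each $S_j$, and one *value* $v_j$ for each type. They all range over $\Gamma$.

### The tests

There is one test for each action $s$. It reads the values $v_j$ with $s\in S_j$, and the cuts that bound an interval $I_{ir}$, for any type $i$ and any $r\in\nu[s]\cap S_i$. Thus it reads at most $2k(d+1)$ cuts. It passes if

- **(a)** within each type, the cuts it reads are in nondecreasing order; and
- **(b)** for each $j$ with $s\in S_j$, we have $U_{js}-v_j\le\varepsilon/2$, and also $U_{js}-v_j\ge-\varepsilon/2$ if $I_{js}\neq\emptyset$.

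Given (a), the cuts read can be completed to a profile. They alone determine $U_{js}$, because they determine which players choose each $r\in\nu(s)$. So (b) is well defined.

A test can be evaluated exactly in polynomial time. Start with the player who chooses $s$ and add the others one at a time, updating the distribution of $(D_r)_{r\in\nu(s)}$. This vector has at most $(n+1)^d$ possible values, and all probabilities are multiples of $N^{-n}$.

A *solution* is an assignment to the unknowns that passes every test.

**Lemma 2.** *Every solution describes an $\varepsilon$-well-supported equilibrium, and a solution exists.*

*Proof.* Two consecutive cuts of a type are the ends of some $I_{js}$, so test $s$ checks their order. Hence a solution describes a profile. If $I_{js}\ne\emptyset$ and $s'\in S_j$, then (b) gives
$$U_{js}\ge v_j-\varepsilon/2\ge U_{js'}-\varepsilon .$$

For existence, take the real cuts of an exact type-symmetric equilibrium, and let $v_j=\max_{s\in S_j}U_{js}$. Then $U_{js}-v_j\le0$, with equality when $I_{js}\neq\emptyset$. Round every cut and every value down to $\Gamma$. The cuts stay in order, so (a) holds, and empty intervals stay empty.

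Use the same random points before and after rounding. A player's contribution to $(D_r)_{r\in\nu(s)}$ changes only if her point lies between one of at most $2d$ cuts and its rounded position. This has probability at most $2d/N$. Payoffs lie in $[0,1]$, so by a union bound over the other $n-1$ players, $U_{js}-v_j$ changes by at most
$$\frac{2d(n-1)}N+\frac1N\le\frac{2dn}N=\frac\varepsilon2 .$$
Hence (b) holds. ∎

**Lemma 3.** *We can place at most $w=2k(d+1)(t+1)+4k$ unknowns at each node of $T$, so that each unknown occupies a connected set of nodes, and node $h(s)$ holds every unknown read by test $s$.*

*Proof.* Use three rules.

1. Place every value $v_j$ at every node.
2. Place the cuts read by test $s$ at every node of $T_s$.
3. Place the cut between consecutive actions $r,r'$ of $S_j$ at every interior node of the path from $h(r)$ to $h(r')$.

Node $h(s)$ lies in $T_s$, so it holds everything that test $s$ reads.

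Consider the cut between $r$ and $r'$. Rule 2 places it on the subtrees $T_s$ for which $\nu[s]$ contains $r$ or $r'$. These include $T_r$ and $T_{r'}$, and each of them meets $T_r$ or $T_{r'}$. Rule 3 joins $T_r$ to $T_{r'}$. So the cut occupies a connected set.

At a node $x$, rules 1 and 2 place at most $k+2k(d+1)(t+1)$ unknowns. Rule 3 places the cut between $r$ and $r'$ at $x$ only if the walk visits $x$ during the open time interval $(\tau(r),\tau(r'))$. For a fixed type these intervals are disjoint, and $x$ is visited at most three times. So rule 3 adds at most $3k$ unknowns. ∎

### Finding a solution

Let $W_x$ be the set of unknowns placed at $x$, and store test $s$ at $h(s)$.

Take a leaf $x$ with neighbour $y$. For each assignment to $W_x\cap W_y$, search exhaustively for an extension to $W_x$ that passes the tests stored at $x$, and record one if it exists. Delete $x$ and its tests. Store at $y$ one new test on $W_x\cap W_y$: "an extension was recorded".

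By connectedness, the unknowns in $W_x\setminus W_y$ occur at no other node. So every solution of the old system restricts to a solution of the new one, and every solution of the new one extends by the recorded values.

Repeat until one node remains, solve it exhaustively, and extend back. At each node we try at most $(N+1)^w$ assignments, so the total time is polynomial in $|A|$ and $1/\varepsilon$. By Lemma 2 the search succeeds, and its output is an $\varepsilon$-well-supported equilibrium. This proves Theorem 1. ∎

## 4. Unboundedly many types

The proof needs only that few types are present at each node. Given a tree decomposition, define the *territory* of type $j$ to be the smallest subtree containing $T_s$ for all $s\in S_j$.

**Theorem 4.** *Fix $d,k,t$. Let $G$ have in-degree at most $d$. Suppose we are given a tree decomposition of width at most $t$ in which each node lies in at most $k$ territories. Then, for any number of types, an $\varepsilon$-well-supported equilibrium can be computed in time polynomial in the input size and $1/\varepsilon$.*

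*Proof.* Replacing nodes by paths of copies preserves the hypothesis. Change rule 1 to place $v_j$ only on the territory of $j$. This set is connected and contains $h(s)$ for every $s\in S_j$.

Each action is available to at most $k$ types, so each test still reads at most $2k(d+1)$ cuts. The paths used by rule 3 for type $j$ stay within its territory. Hence Lemma 3 holds with the same $w$. No other step uses a bound on the number of types. ∎

This contains the corollary in [1]. There $G$ is a tree of bounded degree, and each action lies in at most $c$ of the subtrees spanned by the sets $S_j$. Obtain $T$ by subdividing each edge of $G$, with bag $\{s\}$ at the vertex $s$ and bag $\{r,s\}$ at the midpoint of the edge $rs$. Each node then lies in at most $2c$ territories, so Theorem 4 applies.

## References

1. C. Daskalakis, G. Schoenebeck, G. Valiant, P. Valiant. On the complexity of Nash equilibria of action-graph games. arXiv:0802.1604, 2008. Conference version in *SODA*, 2009.
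2. N. Bhat, K. Leyton-Brown. Computing Nash equilibria of action-graph games. *UAI*, 2004.
3. H. Chan, A. X. Jiang. An FPTAS for computing Nash equilibrium in resource graph games. *IJCAI*, 2018, 152–158.
4. M. Kearns, M. Littman, S. Singh. Graphical models for game theory. *UAI*, 2001.
5. D. Vickrey, D. Koller. Multi-agent algorithms for solving graphical games. *AAAI*, 2002.
6. L. Ortiz. On sparse discretization for graphical games. arXiv:1411.3320, 2014.
7. L. Ortiz, M. Irfan. FPTAS for mixed-strategy Nash equilibria in tree graphical games and their generalizations. arXiv:1602.05237, 2016.
8. C. Sinz. Towards an optimal CNF encoding of Boolean cardinality constraints. *CP*, 2005.
9. D. Knop, M. Koutecký, T. Masařík, T. Toufar. Simplified algorithmic metatheorems beyond MSO: treewidth and neighborhood diversity. *Logical Methods in Computer Science* 15(4), 2019.
10. K. Eickmeyer, J. van den Heuvel, K. Kawarabayashi, S. Kreutzer, P. Ossona de Mendez, M. Pilipczuk, D. Quiroz, R. Rabinovich, S. Siebertz. Model-checking on ordered structures. arXiv:1812.08003, 2018.
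11. E. Freuder. Complexity of k-tree structured constraint satisfaction problems. *AAAI*, 1990.
12. A. X. Jiang, K. Leyton-Brown, N. Bhat. Action-graph games. *Games and Economic Behavior* 71, 2011, 141–173.
13. J. Nash. Non-cooperative games. *Annals of Mathematics* 54, 1951, 286–295.
14. H. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM Journal on Computing* 25, 1996, 1305–1317.
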